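\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pp}{\mathbf{P}}
\newcommand{\tp}{\widetilde{\mathbf{P}}}
\newcommand{\ttt}{\mathbf{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Semiample complete intersections]{The cohomology ring of semiample complete intersections in toric varieties}
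\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomology ring, with its Hodge decomposition, of every quasismooth complete intersection of semiample divisors in a complete simplicial toric variety. Dimension and codimension are arbitrary, and the divisors need not be big. For a regular complete intersection the cohomology is a sum of tensor products of combinatorial modules with Jacobian modules, and the integral of any product of classes is a toric intersection number times a finite sum of local residues. These formulas specialize to all quasismooth members of the family.
\end{abstract}

\maketitle

\section*{Introduction}

Mavlyutov \cite{M1} described the middle cohomology, and the cup product on it, of a regular big and semiample hypersurface in a four-dimensional simplicial toric variety. He later obtained the whole cohomology ring of regular semiample hypersurfaces in any dimension \cite{M2,M3}, and named the quasismooth case as the next step. In higher codimension the comparable results known to us concern ample divisors: the Hodge structure is found in \cite{M0}, and \cite{V} proves a cup product formula and applies it to complete intersections. The divisors that cut out the Calabi--Yau varieties of \cite{BB}, however, are often not even big.

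Here we treat all quasismooth complete intersections $X$ of semiample divisors. For regular $X$ we construct an isomorphism
$$\bigoplus_C Q_C\otimes R_1(f_C)\cong H^*(X),\qquad u\otimes A\mapsto u[A].$$
The sum is over the faces of the Cayley cone, $Q_C$ is defined by toric intersection numbers, and $R_1(f_C)$ is a Jacobian module. All products are given by one formula,
$$\int_X u_1[A_1]\cup\dots\cup u_\ell[A_\ell]
=(2\pi\sqrt{-1})^{n_C}\deg_C(u_1\cdots u_\ell)\,\langle A_1,\dots,A_\ell\rangle .$$
Here $C$ is the union of the faces involved, $\deg_C$ is a toric intersection number, and the bracket is a sum over the solutions of an explicit system of equations. The precise statements are Theorems \ref{t:cup}, \ref{t:main} and \ref{t:qs}.

The usual reduction to a hypersurface, the Cayley trick, shifts degrees and does not respect products. We therefore work on $X$ itself. We deform Dolbeault representatives of the classes by logarithmic $1$-forms whose sum is zero, and the integral localizes at the common zeros of these forms. To show that our classes span, we first treat general equations. We then reach all quasismooth ones by the strictness of morphisms of mixed Hodge modules.

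Several ideas are borrowed. The modules $Q_C$, and the use of Poincar\'e duality to find the relations among generators, follow \cite{M3}. Sums of this shape over the faces of a cone occur in the string cohomology of \cite{BM,Bo}. Representing residues by contractions goes back to \cite{CG}. The localization follows the method of \cite{Bt}, and formulas at critical points for the pairing of two twisted cocycles appear in \cite{Mi,MH}.

The paper is organized as follows.

Section 1 introduces faces and the two modules attached to a face. It also shows that every regular complete intersection is semiample in a suitable toric variety.

Section 2 defines the residue classes and finds their Dolbeault representatives. Section 3 computes their products, and Section 4 proves that they span.

Section 5 describes the ring in the regular case and recovers the theorems of \cite{M1} on threefolds. Section 6 treats the quasismooth case.

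Our reference for toric varieties is \cite{CLS}.

\section{Semiample complete intersections and their faces}

Let $M$ and $N$ be dual lattices of rank $d$, and let $\pp$ be the toric variety of a complete simplicial fan $\Sigma$ in $N_{\mathbb R}$. We write $\ttt$ for its torus, $V(\tau)$ for the orbit closure of $\tau\in\Sigma$, and $D_\rho$ for the divisor of a ray $\rho$. Put $D=\sum D_\rho$. The monomial $D_\tau=\prod_{\rho\subset\tau}D_\rho$ has cohomology class $[V(\tau)]/\mult(\tau)$. Cohomology has complex coefficients, and a line bundle also stands for its first Chern class. We identify $m\in M$ with $d\chi^m/\chi^m$, so that $\Omega^1_\pp(\log D)=M\otimes\cO_\pp$ for smooth $\pp$.

A line bundle is \emph{semiample} if it is generated by global sections. Unlike \cite{M1}, we do not require it to be big. For a lattice polytope $\Delta$, let $E(\Delta)$ and $E^\circ(\Delta)$ be the spaces of Laurent polynomials with exponents in $\Delta$ and in its relative interior. If $\pp$ is smooth and $L$ is semiample with polytope $\Delta$, then \cite[\S9.2]{CLS}
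\begin{equation}\label{e:van}
\begin{aligned}
&H^0(L)=E(\Delta), && H^{>0}(L)=0,\\
&H^0(L(-D))=E^\circ(\Delta), && H^{>0}(L(-D))=0\quad\text{if }\dim\Delta=d.
\end{aligned}
\end{equation}

Fix semiample bundles $L_1,\dots,L_r$ with polytopes $\Delta_1,\dots,\Delta_r$, and write $L^a=\bigotimes L_i^{a_i}$. Let $f=(f_1,\dots,f_r)$ with $f_i\in E(\Delta_i)$, and let $X_i\subset\pp$ be the zero locus of $f_i$. Put
$$X_I=\bigcap_{i\in I}X_i,\qquad X=X_{\{1,\dots,r\}},\qquad X(\tau)=X\cap V(\tau),$$
and let $\varphi_\tau:X(\tau)\to X$ be the inclusion.

\begin{defn}
The system $f$, or the variety $X$, is \emph{quasismooth} if the differentials of the $f_i$ are independent along $X$ in the orbifold charts of $\pp$. It is \emph{regular} if the scheme $X$ meets every orbit in a smooth subvariety of codimension $r$ or not at all. It is \emph{totally regular} if every subsystem is regular.
\end{defn}

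These conditions define Zariski open sets $\cB\supset\cB^{\rm reg}\supset\cB^{\rm tot}$ in $\bigoplus E(\Delta_i)$, nonempty by Bertini's theorem. Regularity says that the sections $df_i=\sum_m f_{i,m}\chi^m\otimes m$ of $L_i\otimes M$ give independent vectors of $M_\CC$ at every point of $X$. It is therefore inherited by orbit closures and toric resolutions.

For $\tau\in\Sigma$, let $\Delta_i^\tau$ be the face of $\Delta_i$ on which the vectors in the relative interior of $\tau$ attain their minimum.

\begin{defn}
A \emph{face} $C=(I,(\Gamma_i)_{i\in I})$ consists of a possibly empty set $I\subset\{1,\dots,r\}$ and faces $\Gamma_i$ of $\Delta_i$ such that the set
$$\Sigma(C)=\{\tau\in\Sigma:\Delta_i^\tau=\Gamma_i\text{ for all }i\in I\}$$
is nonempty. For $I'\subset I$ put $C|I'=(I',(\Gamma_i)_{i\in I'})$. We call $C$ the \emph{union} of faces $C_1,\dots,C_\ell$ if $C_k=C|I_k$ and $I=I_1\cup\dots\cup I_\ell$.
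\end{defn}

Faces correspond to the faces of the Cayley cone of $\Delta_1,\dots,\Delta_r$. A union is unique if it exists.

Let $f_{C,i}$ be the part of $f_i$ with exponents in $\Gamma_i$, and $f_C=(f_{C,i})_{i\in I}$. We fix a vertex in each face of each $\Delta_i$. When working with $f_C$ we move the chosen vertex of $\Gamma_i$ to the origin, dividing $f_{C,i}$ by a monomial. Put $\Gamma=\sum_{i\in I}\Gamma_i$ and
$$M_C=M\cap{\rm span}(\Gamma),\qquad d_C=\dim\Gamma,\qquad n_C=d_C-|I|.$$
Fix a generator $\omega_C$ of $\bigwedge^{d_C}M_C$, equal to $1$ if $d_C=0$. Let $\pp_C\supset\ttt_C$ be the toric variety of $\Gamma$, let $\tp_C$ be a smooth projective toric resolution of it, and let $Y_C\subset\tp_C$ be the zero locus of $f_C$.

For $\tau\in\Sigma(C)$ there is a surjective toric morphism $\pi_\tau:V(\tau)\to\pp_C$ under which $f_{C,i}$ pulls back to $f_i|_{V(\tau)}$. It is birational if $\dim V(\tau)=d_C$. For $\gamma\supset\tau$, the image $\pi_\tau(V(\gamma))$ is the orbit closure of the face $\sum_{i\in I}\Delta_i^\gamma$ of $\Gamma$. Thus either $\gamma\in\Sigma(C)$, or this image misses $\ttt_C$.

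\begin{defn}
Let $U_C$ be the ideal of the polynomial ring $\CC[D_\rho]$ generated by the $D_\tau$ with $\tau\in\Sigma(C)$. For $u\in\CC[D_\rho]$ put
$$\deg_C(u)=\frac1{d_C!\vol(\Gamma)}\int_\pp u\,\Bigl(\sum_{i\in I}L_i\Bigr)^{d_C}\prod_{j\notin I}L_j ,$$
the volume being normalized by $M_C$. Define the graded $H^*(\pp)$-module
$$Q_C=U_C/\{u\in U_C:\deg_C(uU_C)=0\}.$$
\end{defn}

Let $u=D_\tau u'$ with $\tau\in\Sigma(C)$. In $H_*(V(\tau))$ we can write
\begin{equation}\label{e:exp}
\frac1{\mult(\tau)}\,u'\prod_{j\notin I}L_j\cap[V(\tau)]=\sum_{\gamma\supset\tau}a_\gamma[V(\gamma)].
\end{equation}
Since $\sum_{i\in I}L_i$ comes from a class of degree $d_C!\vol(\Gamma)$ on $\pp_C$, we get
\begin{equation}\label{e:deg}
\deg_C(u)=\sum_{\gamma\in\Sigma(C),\ \dim V(\gamma)=d_C}a_\gamma .
\end{equation}

\begin{defn}
Introduce variables $y_i$ of degree one for $i\in I$, and put $\Phi_C=\sum y_if_{C,i}$. For $b\in\mathbb Z_{\ge0}^I$ write $\Gamma(b)=\sum b_i\Gamma_i$. Let
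$$S_C=\bigoplus_b y^bE(\Gamma+\Gamma(b)),\qquad S_C^\circ=\bigoplus_b y^bE^\circ(\Gamma+\Gamma(b)),$$
$$J_C=\sum_{\nu\in N}(\partial_\nu\Phi_C)S_C+\sum_{i,b}y^bf_{C,i}\,E\Bigl(\sum_{j\in I\setminus i}\Gamma_j+\Gamma(b)\Bigr),$$
where $\partial_\nu\chi^m=\langle m,\nu\rangle\chi^m$. The \emph{Jacobian module} is $R_1(f_C)=S_C^\circ/(S_C^\circ\cap J_C)$.
\end{defn}

For $I=\emptyset$ we have $R_1(f_C)=\CC$ and $Q_C=H^*(\pp)/{\rm Ann}(L_1\cdots L_r)$. For one regular equation, $R_1(f_C)_q$ is the graded piece of degree $(q+1)\beta-\beta_0$ of the ring $R_1$ of \cite{BC,M1}.

A subsystem of a regular system need not be regular. The next lemma shows that this causes no trouble.

\begin{lem}\label{l:reg}
If $f$ is regular and $\deg_C(U_C)\ne0$, then $f_C$ is regular on $\tp_C$.
\end{lem}

\begin{proof}
Let $\deg_C(D_\tau u')\neq0$ with $\tau\in\Sigma(C)$. On $V(\tau)$, the class $(\sum_{i\in I}L_i)^{d_C}$ is a multiple of the class of any fibre of $\pi_\tau$ over $\ttt_C$. So $\prod_{j\notin I}L_j$ is nonzero on these fibres, and the $f_j$ with $j\notin I$ have a common zero on each of them. By properness they have one on every fibre. Hence each zero of $f_C$ in $\pp_C$ lifts to a point of $X(\tau)$. There the $df_i$, $i\in I$, are independent, and they are the pull-backs of the $df_{C,i}$.
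\end{proof}

In the regular case, semiampleness is no restriction at all.

\begin{pr}\label{p:sem}
Let $X\subset\pp$ be defined by homogeneous polynomials $g_1,\dots,g_r$ of arbitrary degrees. Suppose that, in homogeneous coordinates, they cut out on each orbit a smooth subvariety of codimension $r$ or the empty set. Then $X$ is isomorphic to a regular semiample complete intersection in a complete simplicial toric variety.
\end{pr}

\begin{proof}
We may assume $X\neq\emptyset$. Let $f_i$ be a Laurent polynomial representing $g_i$, with Newton polytope $\Delta_i$. Suppose $X$ meets the orbit of $\tau$. Then each $g_i$ contains a monomial that is invertible on the affine chart of $\tau$, so the support function of $\Delta_i$ is linear on $\tau$. Intersect $\Sigma$ with the normal fan of $\sum\Delta_i$ and triangulate without new rays. Such cones $\tau$ are not subdivided, so the resulting map $\pp'\to\pp$ is an isomorphism over a neighbourhood of $X$. On $\pp'$ the $f_i$ are sections of semiample bundles. Their zero locus maps into $X$, and over that neighbourhood they agree with the $g_i$ up to units.
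\end{proof}

\section{Residue classes}

In this section $f$ is regular. Near a point of $X$, the variety $\pp$ is analytically a product of $X$ with $\CC^r$, and the $f_i$ are the coordinates on $\CC^r$. For $I=\{i_1<\dots<i_s\}$ write $df_I=df_{i_1}\wedge\dots\wedge df_{i_s}$ and $f_I=\prod_{i\in I} f_i$. The iterated residue along $X_I$, taken near $X$ and followed by restriction, is a map
$$\Res_I:H^k\Bigl(\pp\setminus\bigcup_{i\in I}X_i\Bigr)\to H^{k-s}(X).$$
We normalize it by $(df_I/f_I)\wedge\eta\mapsto\eta|_X$. It commutes with toric pull-backs and with restriction to orbit closures.

Let $O_C\subset\pp_C$ and $\widetilde O_C\subset\tp_C$ be the open sets where no $f_{C,i}$ vanishes. For $A=\sum y^bg_b\in S_C^\circ$, the form
$$\omega_A=\sum_b\frac{b!\,g_b\,\omega_C}{\prod_{i\in I}f_{C,i}^{\,b_i+1}},\qquad b!=\prod b_i!,$$
is holomorphic of top degree on $\widetilde O_C$. It defines a class in
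$$H^{d_C}(\widetilde O_C,\widetilde O_C\setminus\ttt_C)=H^{d_C}(O_C,O_C\setminus\ttt_C).$$

\begin{defn}
For $\tau\in\Sigma(C)$ put $\res_\tau(A)=\Res_I\pi_\tau^*\omega_A\in H^{n_C}(X(\tau))$. If $A$ is homogeneous of degree $q$, let $[A]_\tau$ be its component of type $(n_C-q,q)$. For a monomial $u=D_\tau u'$ put
$$u[A]=\frac1{\mult(\tau)}\,u'\cup\varphi_{\tau!}[A]_\tau\in H^*(X),$$
and extend bilinearly to $U_C\times S_C^\circ$.
\end{defn}

Since $\omega_A$ is a relative class, for $\gamma\supset\tau$ we have
\begin{equation}\label{e:restr}
[A]_\tau|_{X(\gamma)}=\begin{cases}[A]_\gamma&\text{if }\gamma\in\Sigma(C),\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This shows that $u[A]$ does not depend on $\tau$. Indeed, each $D_\rho$ is canonically a class with support in $D_\rho$. By transversality, $D_\tau$ restricts to the Thom class of $X(\tau)$ in $X$ divided by $\mult(\tau)$. So $u[A]$ is the product of $[A]_\tau$ with the class $u$, taken with supports. If the variables in $u$ do not span a cone, this product is zero. If they span $\gamma$, it involves only the restriction \eqref{e:restr}.

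For the rest of the section, let $\pp$ be smooth and projective and let $0\in\Sigma(C)$. We write $[A]$ for $[A]_0$. Let $X'\supset X$ be the open part of $X_I$ where the $df_i$, $i\in I$, are independent in $M_\CC$. On $X'$ choose $C^\infty$ sections $v_i$ of $N\otimes L_i^{-1}$ with $\langle df_j,v_i\rangle=\delta_{ij}$ for $i,j\in I$.

The contraction $\iota_i$ with the vector field $v_i$ is an odd derivation. It acts on $(0,*)$-forms on $X'$ with values in $\Omega^\bullet_\pp$, $\bigwedge^\bullet M$ or $\bigwedge^\bullet M_C$, twisted by any $L^a$. Put
$$\iota_I=\iota_{i_s}\cdots\iota_{i_1},\qquad \kappa_i=\db\iota_i+\iota_i\db .$$
The operator $\kappa_i$ is contraction with $\db v_i$. It is an even derivation, it commutes with $\db$, $\iota_j$ and $\kappa_j$, and it kills every $df_j$, $j\in I$.

\begin{lem}\label{l:dol}
If $A=\sum y^bg_b\in S_C^\circ$ is homogeneous of degree $q$, then $[A]$ is represented in Dolbeault cohomology by the smooth form
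$$\alpha(A)=\sum_b g_b\,\kappa^b\iota_I\omega_C\big|_X .$$
\end{lem}

\begin{proof}
Consider meromorphic forms near $X'$ with poles on $\bigcup_{i\in I}X_i$. Let $\mathcal K^\bullet$ be their quotient by sums of forms having no pole along some $X_i$, $i\in I$. Let $F^p\mathcal K^{s+j}$ be spanned by the forms $\eta/\prod f_i^{b_i+1}$ with $\eta$ holomorphic and $|b|\le j-p$. If the symbol of $b!\,\eta/\prod f_i^{b_i+1}$ is written $y^b\eta$, then
\begin{equation}\label{e:kos}
\Gr_F\mathcal K^\bullet=\bigoplus_b y^b\,\Omega_\pp^\bullet\otimes\bigotimes_{i\in I}L_i^{b_i+1}\Big|_{X'},
\end{equation}
with differential $-\sum y_i\,df_i\wedge$. This is the Koszul complex of the conormal subbundle of $X'$. Its $p$th graded part resolves $\Omega^p_{X'}$ through $\eta\mapsto df_I\wedge\eta$, and is exact if $p<0$. So $\eta\mapsto(df_I/f_I)\wedge\eta$ is a filtered quasi-isomorphism $\Omega^\bullet_{X'}[-s]\to\mathcal K^\bullet$. Its inverse induces the residue.

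On the Dolbeault resolution of \eqref{e:kos} define $\Psi(y^b\eta)=\kappa^b\iota_I\eta|_{X'}$. We have
$$\db\iota_I=(-1)^s\iota_I\db+\sum_e(-1)^{s-e}\kappa_{i_e}\iota_{I\setminus i_e},$$
and $\iota_I(df_{i_e}\wedge\eta)\equiv(-1)^{e-1}\iota_{I\setminus i_e}\eta$ modulo $df_{i_e}$. Hence
$$\db\Psi=(-1)^s\Psi\circ\Bigl(\db-\sum y_i\,df_i\wedge\Bigr),\qquad \Psi(df_I\wedge\eta)=\eta|_{X'} .$$
Thus $\Psi$ computes the residue on $\Gr_F$.

The form $\omega_C$ has a pole along $D_\rho$ only if $\rho\not\perp M_C$. The pole is then simple, and $g_b$ vanishes on $D_\rho$. So $g_b\omega_C$ is holomorphic, and $\omega_A$ is a closed section of $F^{n_C-q}\mathcal K^{d_C}$ with symbol $A\omega_C$. Now apply $\Psi$ and restrict to $X$.
\end{proof}

The $v_i$ can be chosen smoothly in $f$. Applying the lemma on a toric resolution of $V(\tau)$, we see that all classes $[A]_\tau$ vary continuously over $\cB^{\rm reg}$.

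\begin{lem}\label{l:log}
Suppose also that $I=\{1,\dots,r\}$ and $M_C=M$. An element $A\in S_C^\circ$ of degree $q$ lies in $J_C$ if and only if $[A]$ maps to zero in $H^q(X,\Omega_X^{n_C-q}(\log D))$.
\end{lem}

\begin{proof}
Replace $\Omega_\pp^\bullet$ by $\bigwedge^\bullet M\otimes\cO_\pp$ in \eqref{e:kos}. This gives a resolution of $\Omega_X^{n_C-q}(\log D)$, and $\Psi$ is again inverse to the augmentation. The terms are sums of bundles $L^a|_X$ with all $a_i\ge1$. By \eqref{e:van} and the Koszul resolution of $\cO_X$, these bundles have no higher cohomology, and
$$H^0(X,L^a)=H^0(\pp,L^a)\Big/\sum f_iH^0(\pp,L^a\otimes L_i^{-1}).$$
So the group in question is the cokernel of the last differential on global sections. This is $(S_C/J_C)_q$, and $\alpha(A)$ corresponds to the class of $A$.
\end{proof}

\section{A cup product formula}

Let $C$ be the union of $C_1,\dots,C_\ell$, with $f_C$ regular. Write $Y=Y_C$ and $n=n_C$, and let $D$ denote the boundary of $\tp_C$. Suppose that $\sum_k n_{C_k}=2n$. On $Y$ consider the vector bundles
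$$G_k=(M_{C_k}\otimes\cO_Y)/\langle df_{C,i}:i\in I_k\rangle,\qquad G=G_1\oplus\dots\oplus G_\ell .$$
The relation $df_{C,I_k}\wedge\Omega_k=\omega_{C_k}$ defines a generator $\Omega_k$ of $\det G_k\otimes\bigotimes_{i\in I_k}L_i^{-1}$. Addition is a surjection $\mu:G\to\Omega^1_Y(\log D)$, and its kernel has rank $n$.

Let $\Lambda$ be the space of $c=(c_1,\dots,c_\ell)$ with $c_k\in M_{C_k}\otimes\CC$ and $\sum c_k=0$. Each $c\in\Lambda$ is a section of $\ker\mu$, and these sections generate $\ker\mu$. To see this, lift an element of the fibre at $x$ to a tuple $(c_k)$. Then $\sum c_k$ is a combination of the $df_{C,i}(x)$, and each term can be subtracted from some $c_k$ with $i\in I_k$.

It follows that a general $c\in\Lambda$ has finitely many zeros, all simple and all in $\ttt_C$. They are the solutions of
\begin{equation}\label{e:crit}
f_C(x)=0,\qquad \sum_{i\in I_k}y_i^{(k)}df_{C,i}(x)=c_k\quad(k=1,\dots,\ell),
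\end{equation}
where the multipliers $y^{(k)}$ are determined by $x$. At a zero $x$ take local coordinates $z_1,\dots,z_n$ on $Y$ and vectors $\zeta_j\in G_x$ with $\mu(\zeta_j)=dz_j$. Define the nonzero number $\Jac(x)$ by
$$\zeta_1\wedge\frac{\partial c}{\partial z_1}\wedge\dots\wedge\zeta_n\wedge\frac{\partial c}{\partial z_n}=\Jac(x)\,\Omega_1\wedge\dots\wedge\Omega_\ell\quad\text{in }\det G_x .$$
The vectors $\partial c/\partial z_j$ form a basis of $\ker\mu$ at $x$, so $\Jac(x)$ is independent of the choices.

\begin{defn}\label{d:br}
For homogeneous $A_k\in S^\circ_{C_k}$ with $\sum\deg A_k=n$ put
$$\langle A_1,\dots,A_\ell\rangle=\sum\frac{A_1(x,y^{(1)})\cdots A_\ell(x,y^{(\ell)})}{\Jac(x)},$$
the sum being over the solutions of \eqref{e:crit} for a general $c\in\Lambda$. If $\sum\deg A_k\ne n$ or $\sum n_{C_k}\ne2n$, the bracket is zero. We extend it multilinearly.
\end{defn}

\begin{pr}\label{p:loc}
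If $f_C$ is regular, then
$$\int_{Y_C}[A_1]\cup\dots\cup[A_\ell]=(2\pi\sqrt{-1})^{n_C}\langle A_1,\dots,A_\ell\rangle .$$
In particular, the bracket does not depend on $c$.
\end{pr}

\begin{proof}
We may assume the two numerical conditions, since otherwise the integrand is not of type $(n,n)$. For $n=0$ the claim is Lemma \ref{l:dol}. Let $n>0$.

Choose $v_i^{(k)}$ and $\kappa_i^{(k)}$ for $C_k$ as in Section 2, and put $\eta_i^{(k)}=\langle c_k,v_i^{(k)}\rangle$. At a zero of $c$ we have $\eta^{(k)}=y^{(k)}$. The operator $\kappa_i^{(k)}+\eta_i^{(k)}$ is the anticommutator of $\db+c_k\wedge$ with contraction by $v_i^{(k)}$. It therefore commutes with $\db+c_k\wedge$. Both operators descend to $(0,*)$-forms with values in $\bigwedge^\bullet G_k$, and $(\db+c_k\wedge)\Omega_k=0$. Substituting the operators for the variables $y_i$, we obtain a form
$$\alpha=A_1(\kappa^{(1)}+\eta^{(1)})\Omega_1\wedge\dots\wedge A_\ell(\kappa^{(\ell)}+\eta^{(\ell)})\Omega_\ell$$
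with $(\db+c\wedge)\alpha=0$. Write $\alpha=\alpha_0+\dots+\alpha_n$, where $\alpha_j$ is a $(0,j)$-form with values in $\bigwedge^{2n-j}G$. Extend $\mu$ to the exterior algebras. Then
$$\alpha_0=\prod_kA_k(x,\eta^{(k)})\;\Omega_1\wedge\dots\wedge\Omega_\ell,\qquad \mu(\alpha_n)=\alpha(A_1)\wedge\dots\wedge\alpha(A_\ell).$$

Away from the zeros of $c$, choose a smooth section $w$ of $G^*$ with $w(c)=1$. Let $\lambda=\db\iota_w+\iota_w\db$, a nilpotent even derivation. The anticommutator of $\db+c\wedge$ and $\iota_w$ is $1+\lambda$, so
$$\alpha=(\db+c\wedge)\,\iota_w(1+\lambda)^{-1}\alpha .$$
Apply $\mu$, which kills $c$, and take the part of type $(n,n)$. This gives
$$\mu(\alpha_n)=d\beta,\qquad \beta=\sum_{j=0}^{n-1}\mu\bigl(\iota_w(-\lambda)^{n-1-j}\alpha_j\bigr).$$
Every term of the $(n,n-1)$-form $\beta$ contains a product of coefficients of $A_1,\dots,A_\ell$. A sum of relative interiors of polytopes is the relative interior of their sum, so this product vanishes on $D$. Hence $\beta$ is smooth across $D$. By Stokes' theorem, $\int_Y\mu(\alpha_n)$ is minus the limit of the integrals of $\beta$ over small spheres around the zeros of $c$.

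Take coordinates $z$ centred at a zero $x$. Write $c=\sum z_j\theta_j$ for a holomorphic frame $\theta_j$ of $\ker\mu$, and lift $dz_j$ to holomorphic sections $\zeta_j$ of $G$. Then $\alpha_0=h\prod_j(\zeta_j\wedge\theta_j)$, and $h(x)$ is the summand in Definition \ref{d:br}. We may choose $w$ near $x$ with $w(\zeta_j)=0$ and $w(\theta_j)=w_j:=\bar z_j/|z|^2$. The $j$th term of $\beta$ is $O(|z|^{2j+1-2n})$, so only $j=0$ contributes to the limit. That term is
$$-h\,(n-1)!\sum_e w_e\,dz_e\wedge\prod_{j\ne e}(\db w_j\wedge dz_j).$$
On the sphere $|z|=\varepsilon$ we can replace $w_e$ by $\bar z_e/\varepsilon^2$ and $\db w_j$ by $d\bar z_j/\varepsilon^2$. Stokes' theorem on the ball shows that the integral tends to $-(2\pi\sqrt{-1})^nh(x)$.
\end{proof}

\begin{rem}\label{r:hess}
Let $\ell=2$ and $C_1=C_2=C$, and take $(-c,c)\in\Lambda$. Let $H$ be the Hessian matrix of $\log\chi^c$ on $Y$ in the coordinates $z$, and write $\omega_C=g\,df_{C,I}\wedge dz_1\wedge\dots\wedge dz_n$. Then $\Jac=(-1)^{n(n-1)/2}g^{-2}\det H$. In the coordinates $(f_C,z,y)$, the Hessian determinant of $\Phi_C-\log\chi^c$ at a critical point is $(-1)^{d_C}\det H$. So for $A$, $A'$ of degrees $q$ and $n-q$,
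$$\langle A,A'\rangle=(-1)^{n(n-1)/2+d_C+q}\sum_{f_C=0,\ \sum y_idf_{C,i}=c}\frac{AA'}{\Hess\Phi_C},$$
where the Hessian is taken in the $y_i$ and logarithmic coordinates of $\ttt_C$. For one equation this expresses the toric residue of \cite[\S4]{M1}, up to normalization, as a sum of local residues.
\end{rem}

\begin{lem}\label{l:once}
If some $i\in I$ belongs to only one $I_k$, then $\langle A_1,\dots,A_\ell\rangle=0$.
\end{lem}

\begin{proof}
By Proposition \ref{p:loc} and continuity we may assume that $f_C$ is totally regular. Say $i\in I_1$, and let $Y'\supset Y$ be the smooth variety obtained by omitting the $i$th equation. The classes $[A_2],\dots,[A_\ell]$ extend to $Y'$. The class $\res_0(A_1)$ is the residue of a class on $Y'\setminus Y$, so its Gysin image in $Y'$ vanishes. The same is then true of its Hodge component $[A_1]$. The projection formula finishes the proof.
\end{proof}

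We can now compute all products on $X$.

\begin{thm}\label{t:cup}
Let $f$ be regular, let $C_1,\dots,C_\ell$ be faces, and let $u_k\in U_{C_k}$, $A_k\in S^\circ_{C_k}$. If the faces have a union $C$ and $\deg_C(u_1\cdots u_\ell)\neq0$, then $f_C$ is regular and
\begin{equation}\label{e:cup}
\int_Xu_1[A_1]\cup\dots\cup u_\ell[A_\ell]=(2\pi\sqrt{-1})^{n_C}\deg_C(u_1\cdots u_\ell)\,\langle A_1,\dots,A_\ell\rangle .
\end{equation}
In all other cases the integral is zero.
\end{thm}

\begin{proof}
First let $f$ be totally regular, so that every $f_C$ is regular. We may take the $u_k$ to be monomials. Put $u=u_1\cdots u_\ell$. If the variables in $u$ do not span a cone, the integral and the class of $u$ both vanish. So let them span $\tau$.

By \eqref{e:restr} the integral vanishes unless $\tau$ lies in every $\Sigma(C_k)$. This condition means that the union $C$ exists and $\tau\in\Sigma(C)$. Suppose that $C$ exists but $\tau\notin\Sigma(C)$. Since $\tau$ contains a cone of each $\Sigma(C_k)$, the polytope $\sum_{i\in I}\Delta_i^\tau$ is a proper face of $\Gamma$. Then $(\sum_{i\in I}L_i)^{d_C}$ vanishes on $V(\tau)$, and $\deg_C(u)=0$ as well.

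Now let $\tau\in\Sigma(C)$ and $u=D_\tau u'$. The classes $[A_k]_\tau$ are restrictions of the corresponding classes on $X_I\cap V(\tau)$. With the coefficients \eqref{e:exp}, transversality shows that the integral equals
$$\frac1{\mult(\tau)}\int_{X(\tau)}u'\prod_k[A_k]_\tau=\sum_\gamma a_\gamma\int_{X_I\cap V(\gamma)}\prod_k[A_k]_\tau .$$
By \eqref{e:restr}, only cones $\gamma\in\Sigma(C)$ contribute. On a toric resolution of $V(\gamma)$ that maps to $\tp_C$, the integrand is pulled back from $Y_C$. Its integral is zero if $\dim V(\gamma)>d_C$, and is the integral over $Y_C$ if $\dim V(\gamma)=d_C$. Formula \eqref{e:cup} follows from \eqref{e:deg} and Proposition \ref{p:loc}.

Finally let $f$ be regular. We have seen that a monomial of $u_1\cdots u_\ell$ with nonzero $\deg_C$ lies in $U_C$. If there is such a monomial, $f_C$ is regular by Lemma \ref{l:reg}. All assertions now follow by continuity from the dense subset $\cB^{\rm tot}$.
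\end{proof}

\section{Generators of the cohomology}

\begin{lem}\label{l:span}
If $f$ is totally regular, the classes $\varphi_{\tau!}\res_\tau(A)$, for all faces $C$, all $\tau\in\Sigma(C)$ and all $A\in S_C^\circ$, span $H^*(X)$.
\end{lem}

\begin{proof}
Put $Z=X\cap\ttt$. The restriction $H^k(X)\to H^k(Z)$ has image $W_kH^k(Z)$, and its kernel is the sum of the images of the maps $\varphi_{\rho!}$ \cite[3.2.17, 8.2.8]{De}. These statements use only purity and Poincar\'e duality, so they hold for V-manifolds. By induction on $d$, it is enough to show that $W_kH^k(Z)$ is spanned by the restrictions of the classes $\res_0(A)$.

This claim does not involve the fan, so we take $\pp$ smooth and projective. If $\dim\sum\Delta_i<d$, then $Z$ is the product of a smaller complete intersection with a torus. The torus can be dropped, because its groups $W_kH^k$ vanish for $k>0$. This also settles the case $r=0$. We now assume $\dim\sum\Delta_i=d$, put $n=d-r$, and use induction on $r$.

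Let $O=\pp\setminus\bigcup X_i$. The complex $\Omega^\bullet_\pp(\log D)(-D)|_O$ computes $H^*(O,O\cap D)$, and its terms are acyclic by \eqref{e:van}. So this cohomology vanishes above degree $d$, and in degree $d$ it is spanned by the forms $\omega_A$. Let $V\subset H^n(X)$ be the Hodge substructure formed by their residues. Let $X^j$ be defined by all equations except the $j$th. By induction it suffices to prove
$$H^*(X)=V+\sum_jH^*(X^j)|_X+\sum_\rho\varphi_{\rho!}H^*(X(\rho)).$$

Suppose that $0\ne\xi\in H^k(X)$ is orthogonal to the right side. Then $\xi$ vanishes on every $X(\rho)$. By the dual of the statements quoted above, $\xi$ lies in the subspace $\Gr^W_kH^k_c(Z)$ of $H^k(X)$. Since $Z$ is smooth and affine, $k\ge n$. The Gysin images of $\xi$ in the $X^j$ also vanish.

The Leray spectral sequence of $O\subset\pp$ is a spectral sequence of mixed Hodge structures
$$E_2^{a,s}=\bigoplus_{|I|=s}H^a_c(X_I\cap\ttt)(-s)\Rightarrow H^{a+s}(O,O\cap D).$$
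Regard $\xi$ as an element of $\Gr^W_{k+2r}E_2^{k,r}$. The differential $d_2$ is an alternating sum of Gysin maps, so it kills $\xi$. For $t\ge3$ the target of $d_t$ has weights at most $k+2r+2-t<k+2r$. Hence $\xi$ is the residue of a class in $H^{k+r}(O,O\cap D)$. This forces $k=n$ and $\xi\in V$.

The elements of $V$ vanish on every $X(\rho)$, so they are primitive for any ample class on $\pp$. By the Hodge--Riemann relations the cup product is nondegenerate on $V$. Thus $\xi=0$, a contradiction.
\end{proof}

Spanning is an open condition on $f$, so a further argument is needed for special equations. We use the following results of Saito \cite[2.14, 3.11, \S4]{Sa}.

\begin{enumerate}
\item[(a)] Direct and inverse images, exterior products, duality and the adjunction maps lift from constructible complexes on algebraic varieties to complexes of mixed Hodge modules. Morphisms of mixed Hodge modules are strict for the Hodge filtration. A subobject of a variation of Hodge structure is a subvariation.
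\item[(b)] For a projection $P\times\cB\to\cB$ with $P$ smooth and projective, the direct image and its Hodge filtration are computed by the filtered relative de Rham complex.
\item[(c)] Let $j$ be the inclusion of the complement of a simple normal crossing divisor $H=\sum H_i$ in a smooth variety. The $*$-extension of the constant Hodge module is $\cO(*H)$, with $F_t=\sum_{|b|\le t}\cO(\sum(b_i+1)H_i)$, where all $b_i\ge0$. The complex $\Omega^\bullet(\log H)(-H)$, filtered by degree, maps by a filtered quasi-isomorphism to the de Rham complex of the $!$-extension.
\end{enumerate}

The varieties $X$ form a proper, locally trivial family of V-manifolds over $\cB$. So the spaces $H^k(X)$ form a variation of Hodge structure $\cH^k$ on $\cB$.

\begin{lem}\label{l:mhm}
Fix $C$ and $\tau\in\Sigma(C)$, and put $k=n_C+2\dim\tau$. The classes $\varphi_{\tau!}\res_\tau(A)$, $A\in S_C^\circ$, extend from $\cB^{\rm reg}$ to holomorphic sections of $\cH^k$ over $\cB$. They generate a subvariation $\mathcal V$, and those with $\deg A\le q$ generate $F^{n_C+\dim\tau-q}\mathcal V$.
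\end{lem}

\begin{proof}
Let $P=\tp_C$, with boundary $D$, and let ${\rm pr}:P\times\cB\to\cB$ be the projection. For $i\in I$ let $\cY_i\subset P\times\cB$ be the universal hypersurface $f_{C,i}=0$. The bundles are generated by global sections, so the equations of the $\cY_i$ are locally part of a coordinate system on the fibres of $P\times\cB\to P$. Let $\mathcal M$ be the mixed Hodge module obtained from the constant one by $!$-extension along $D\times\cB$ and $*$-extension along the $\cY_i$. Put
$$\mathcal E_t=\sum_{|b|\le t}\cO\Bigl(\sum_{i\in I}(b_i+1)\cY_i\Bigr).$$

Locally $\mathcal M$ is the exterior product of the two modules in (c). Thus it is the filtered tensor product of $\mathcal E_\bullet$ with the $!$-extension on $P$. Since $\Gr\mathcal E$ is flat over $P$, the quasi-isomorphism in (c) remains one after tensoring with $\mathcal E_\bullet$. So we may replace $F^p$ of the relative de Rham complex of $\mathcal M$ by the complex with terms
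$$\Omega^j_P(\log D)(-D)\otimes\mathcal E_{j-p}.$$

The sheaf $\mathcal E_t$ is locally generated by Laurent monomials in coordinates. It is therefore resolved by the intersections of its summands (the Taylor resolution). These are pull-backs of bundles $L^a$ with $a_i\ge1$ for all $i\in I$. By \eqref{e:van}, $\mathcal E_t(-D)$ has no higher direct images on $\cB$, and its direct image is the sum of those of its summands. Put $\mathcal N=\cH^0{\rm pr}_*\mathcal M$. By (b), $F^{d_C-q}\mathcal N$ is generated over $\cO_\cB$ by the forms $\omega_A$ with $\deg A\le q$.

Choose a toric resolution $V'\to V(\tau)$ that maps to $P$. Let $\mathcal X'\subset V'\times\cB$ and $\mathcal X\subset\pp\times\cB$ be the universal complete intersections, and let $\cY=\bigcap\cY_i$. The total spaces $\cY$ and $\mathcal X'$ are smooth, and $\mathcal X$ is a V-manifold. Compose the residue along $\cY$, the pull-back by $\mathcal X'\to\cY$, and the Gysin map of $\mathcal X'\to\mathcal X$. By (a) we obtain a morphism of mixed Hodge modules
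$$\mathcal N\to\cH^k(\dim\tau-|I|)$$
on all of $\cB$.

Over $\cB^{\rm tot}$ all these families are locally trivial, and the morphism sends $\omega_A$ to $\varphi_{\tau!}\res_\tau(A)$, up to a fixed nonzero constant. The periods of $\res_\tau(A)$ are integrals of $\omega_A$ over tubes, so they are continuous on $\cB^{\rm reg}$. Hence the same description holds there. The assertions about the image $\mathcal V$ follow from (a).
\end{proof}

\begin{cor}\label{c:span}
The classes $u[A]$ extend continuously to $\cB$, and they span $H^*(X)$ for every $f\in\cB$.
\end{cor}

\begin{proof}
The first statement follows by taking Hodge components of the sections in Lemma \ref{l:mhm}. The local subsystems $\mathcal V$ span the cohomology over $\cB^{\rm tot}$ by Lemma \ref{l:span}. Since $\cB$ is connected, they span it everywhere. Each fibre of $\mathcal V$ is the sum of its Hodge components. By the last assertion of Lemma \ref{l:mhm}, these components are spanned by the classes $D_\tau[A]$.
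\end{proof}

\section{The cohomology ring of regular complete intersections}

\begin{thm}\label{t:main}
Let $X$ be a regular complete intersection of semiample divisors in a complete simplicial toric variety $\pp$. Then $u\otimes A\mapsto u[A]$ induces an isomorphism of $H^*(\pp)$-modules
$$\bigoplus_CQ_C\otimes R_1(f_C)\cong H^*(X),$$
which maps $(Q_C)_j\otimes R_1(f_C)_q$ into $H^{j+n_C-q,\,j+q}(X)$. The summands are mutually orthogonal. The Poincar\'e pairing and the multiplication are determined by Theorem \ref{t:cup} with $\ell=2$ and $\ell=3$.
\end{thm}

\begin{proof}
The map $\bigoplus_CU_C\otimes S_C^\circ\to H^*(X)$ is onto by Corollary \ref{c:span}. By Poincar\'e duality its kernel is the radical of the pulled-back pairing.

Two distinct faces that have a union have different index sets. So different summands are orthogonal, by Theorem \ref{t:cup} and Lemma \ref{l:once}. If $Q_C=0$, the pairing vanishes on the summand of $C$. Otherwise $f_C$ is regular, and the pairing there is a nonzero multiple of $\deg_C(uu')\langle A,A'\rangle$. Let $K_C\subset S_C^\circ$ be the radical of $\langle\ ,\ \rangle$, a graded subspace. We obtain
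\begin{equation}\label{e:rad}
H^*(X)\cong\bigoplus_{Q_C\ne0}Q_C\otimes(S_C^\circ/K_C).
\end{equation}

It remains to prove $K_C=S_C^\circ\cap J_C$. Let $A$ be homogeneous. If $A\in K_C$, then \eqref{e:rad} for the variety $Y_C$ shows that $[A]=0$ in $H^*(Y_C)$. So $A\in J_C$ by Lemma \ref{l:log}. Conversely, let $A\in S_C^\circ\cap J_C$. By the same lemma $\alpha(A)=\db\beta$ on $Y_C$, where $\beta$ is smooth with values in $\Omega^\bullet(\log D)$. Any $\alpha(A')$ has values in $\Omega^\bullet(\log D)(-D)$, so $\beta\wedge\alpha(A')$ is a smooth form. Stokes' theorem gives $\langle A,A'\rangle=0$.

The Hodge types are clear from the construction. By duality, a product of two classes is determined by its integrals against all third classes.
\end{proof}

By Proposition \ref{p:sem}, the theorem computes the cohomology ring of a regular complete intersection of arbitrary degrees. The next result shows which triple products can be nonzero.

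\begin{pr}
Suppose $\langle A_1,A_2,A_3\rangle\ne0$, and put $C_0=C|(I_1\cap I_2\cap I_3)$. Let $W_1,W_2,W_3\subset W=(M_C/M_{C_0})\otimes\QQ$ be spanned by the lattices of $C|(I_2\cap I_3)$, $C|(I_1\cap I_3)$ and $C|(I_1\cap I_2)$. Then $n_{C_0}=0$ and $W=W_1\oplus W_2\oplus W_3$.
\end{pr}

\begin{proof}
By Lemma \ref{l:once} each index lies in at least two of the $I_k$. So $W=\sum W_k$, the image of $M_{C_1}$ spans $W_2+W_3$, and similarly for $C_2$ and $C_3$. Therefore
$$0=\sum_kn_{C_k}-2n_C=n_{C_0}+\Bigl(\dim W-\sum_{j<k}\dim W/(W_j+W_k)\Bigr).$$
We have $n_{C_0}\ge0$, since $Y_C$ is regular and nonempty. The map $W\to\bigoplus_{j<k}W/(W_j+W_k)$ is onto, so the second term is nonnegative too. Both terms therefore vanish. The map is then injective, which makes the sum of the $W_k$ direct.
\end{proof}

For a hypersurface, this says that three classes with $I_k\neq\emptyset$ have a nonzero triple integral only when they belong to one edge of the polytope. The bracket is then $\sum_{f_C(t)=0}A_1A_2A_3/(tf_C')^3$. In higher codimension $Y_C$ can have positive dimension. This already happens for a product of three plane cubics, with $I_1,I_2,I_3$ the three two-element sets.

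\begin{ex}
Let $d=4$, $r=1$ and $\dim\Delta_1=4$. The faces with $I=\{1\}$ correspond to the cones $\sigma$ of the normal fan of $\Delta_1$, and $n_C=3-\dim\sigma$. Only $\sigma=0$ with $j=0$, and $\dim\sigma=2$ with $j=1$, contribute to $H^3(X)$. In the second case the degree one part of $U_C$ is spanned by the $D_\rho$ with $\rho$ interior to $\sigma$. The matrix $\deg_C(D_\rho D_{\rho'})$ is the intersection matrix of the exceptional curves on the toric surface given by the subdivision of $\sigma$. It is negative definite, so these $D_\rho$ form a basis of $(Q_C)_1$. With Remark \ref{r:hess} this recovers Theorems 5.2 and 5.9 of \cite{M1}, up to the normalization of residues.
\end{ex}

\begin{ex}
Schoen's threefold is cut out of $\mathbb P^1\times\mathbb P^2\times\mathbb P^2$ by equations of degrees $(1,3,0)$ and $(1,0,3)$. Neither divisor is big. For $C=(\{1\},\Delta_1)$, the variety $Y_C\subset\mathbb P^1\times\mathbb P^2$ is a rational elliptic surface, and $R_1(f_C)$ is eight-dimensional and lies in degree one. The module $Q_C$ has basis $1,H$, where $H$ is the hyperplane class of the last factor, and $\deg_C(H)=3$. This face, the symmetric one and the toric classes account for $h^{1,1}=8+8+3=19$. Formula \eqref{e:cup} gives $\int_XH\cup[A]\cup[A']=3(2\pi\sqrt{-1})^2\langle A,A'\rangle$.
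\end{ex}

\section{Quasismooth complete intersections}

The bracket of Definition \ref{d:br} is the trace of a rational function over the solutions of \eqref{e:crit}. It is therefore a rational function of the coefficients of $f$. To pass to a quasismooth $f$ it is enough to evaluate this function.

\begin{thm}\label{t:qs}
Let $X$ be a quasismooth complete intersection of semiample divisors in a complete simplicial toric variety, defined by $f$.

{\rm(i)} If $C$ is the union of $C_1,\dots,C_\ell$ and $\deg_C(U_{C_1}\cdots U_{C_\ell})\ne0$, then the rational functions $\langle A_1,\dots,A_\ell\rangle$ have no pole at $f$. With their values at $f$, the integrals of products of the classes $u[A]$ are given by \eqref{e:cup}, and they vanish in the other cases of Theorem \ref{t:cup}.

{\rm(ii)} For $Q_C\ne0$ let $K_C(f)\subset S_C^\circ$ be the radical of the value of $\langle\ ,\ \rangle$ at $f$. Then Theorem \ref{t:main} holds for $X$ with $S_C^\circ/K_C(f)$ in place of $R_1(f_C)$.

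{\rm(iii)} In each degree, $K_C(f)$ is the limit of the spaces $S_C^\circ\cap J_C$ along any sequence of regular systems tending to $f$.
\end{thm}

\begin{proof}
By Corollary \ref{c:span}, the left side of \eqref{e:cup} is continuous on $\cB$. So each bracket in (i) is a locally bounded rational function on the smooth variety $\cB$, hence has no pole there. The formulas extend by continuity.

The proof of \eqref{e:rad} used only these formulas, Lemma \ref{l:once}, Corollary \ref{c:span} and Poincar\'e duality. All of them hold at $f$, which gives (ii).

The dimension of each graded piece of $S_C^\circ/K_C(f)$ is lower semicontinuous in $f$. By (ii), the sum of these dimensions with the positive weights $\dim Q_C$ is the constant $\dim H^*(X)$. So each of them is constant, and the radicals vary continuously. Over $\cB^{\rm reg}$ they equal $S_C^\circ\cap J_C$, which proves (iii).
\end{proof}

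\begin{ex}
The limit in (iii) cannot be replaced by the space $S_C^\circ\cap J_C$ of $f$ itself. Let $f=a_0+a_1t+a_2t^2$ on $\mathbb P^1$, and let $C=(\{1\},[0,2])$. In degree zero $S_C^\circ$ is spanned by $t$, and
$$\langle t,t\rangle=\sum_{f(t)=0}\frac1{f'(t)^2}=\frac2{a_1^2-4a_0a_2}.$$
The section $f=t$ is quasismooth, with $X=\{0,\infty\}$. Here $t\in J_C$, but $\langle t,t\rangle=2$. So $t\notin K_C(f)$, and $[t]$ supplies the class in $H^0(X)$ that does not come from $\mathbb P^1$.
\end{ex}

Our results do not cover integral cohomology, or quasismooth complete intersections that are neither regular nor semiample.

\end{document}
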